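\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{intro}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sss}{\mathtt{s}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\Ad}{Ad}

\title{Symplectic double groupoids, double Bruhat cells and Demazure products}
\author{Claude}
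\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $G$ be a connected complex semisimple Lie group with maximal torus $T$. Its generalized double Bruhat cells occur as $T$-leaves of the Poisson groupoids $\wF_{2n}\rra (G/B)^n$ of J.-H. Lu, V. Mouquin and S. Yu. D. \'Alvarez integrated $\wF_{2n}$ to algebraic symplectic double groupoids that are Morita equivalent for all $n$. Among the cells, he considered the top-dimensional ones. We prove the following.
\begin{enumerate}
\item Every Lie subgroupoid of $\wF_{2n}$ that has connected base and is a union of $T$-leaves is integrated by an explicit algebraic symplectic double groupoid. In general this is an algebraic space. For the cells, of any dimension, it is an affine variety.
\item These subgroupoids are indexed by a parabolic subgroup $P$ and their base. For fixed $P$, their integrations are related by canonical bimodules. Such a bimodule is a horizontal Morita equivalence exactly when two Demazure products agree modulo the Weyl group of $P$.
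\item In the vertical direction, the double groupoids of all the cells are Morita equivalent to that of the torus $T$.
\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The global counterpart of a Poisson groupoid is a symplectic double groupoid \cite{W,Mac}. This is a symplectic manifold with two compatible groupoid structures, whose bases are the given Poisson groupoid and its dual. Every Poisson-Lie group has such an integration \cite{LW}. For the Poisson groupoids that arise in Lie theory, one would like the integration to be explicit and algebraic.

Let $G$ be a connected complex semisimple Lie group with opposite Borel subgroups $B,B_-$, maximal torus $T=B\cap B_-$ and Weyl group $W$. The double Bruhat cells $G^{u,v}$ of \cite{FZ} are the \emph{$T$-leaves} of the standard Poisson structure on $G$, that is, the $T$-orbits of its symplectic leaves. The cell $G^{w,w}$ is a Poisson groupoid \cite{LM2}. Lu, Mouquin and Yu \cite{LMY} placed these groupoids in a larger family. Let $F_n=G\times_B\dots\times_BG/B$, with $n$ factors, and let $\mu:F_n\to G/B$ be the multiplication map. Then
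\[ \wF_{2n}\cong\{(z,g,z')\in F_n\times G\times F_n\ |\ \mu(z)=g\mu(z')\} \]
is a Poisson groupoid over $F_n$. The condition $g\in B_-$ defines the \emph{total configuration Poisson groupoid of flags} $\Gamma_{2n}$. Its $T$-leaves are the \emph{generalized double Bruhat cells} $\Gamma^{\bu,\bv}$, for $\bu,\bv\in W^n$. They are obtained by requiring $z$ and $z'$ to lie in the generalized Schubert cells $\cO^\bu$ and $\cO^\bv$. Each $\Gamma^{\bu,\bu}$ is a Poisson subgroupoid.

\'Alvarez \cite{A1} used moduli spaces of flat bundles to integrate $\wF_{2n}$ to an algebraic symplectic double groupoid $\cG_{2n}$, and proved that the $\cG_{2n}$ are all Morita equivalent. He went on to consider $\Gamma_{2n}$ and the cell that is open in it. The other cells were left untreated. Our first result covers them, and all other subgroupoids built from $T$-leaves.

Call $Z\subset F_n$ \emph{cellular} if it is a smooth, connected, locally closed union of generalized Schubert cells. Examples are $F_n$, the cells $\cO^\bu$, Bott--Samelson varieties and the smooth loci of Schubert varieties. For cellular $Z\subset F_n$, $Z'\subset F_m$ and a parabolic subgroup $P\supset B_-$, put
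\[ \cF_P(Z,Z')=\{(z,g,z')\in Z\times P\times Z'\ |\ \mu(z)=g\mu(z')\},\qquad \cF_P(Z)=\cF_P(Z,Z). \]
Thus $\wF_{2n}=\cF_G(F_n)$, $\Gamma_{2n}=\cF_{B_-}(F_n)$ and $\Gamma^{\bu,\bv}=\cF_{B_-}(\cO^\bu,\cO^\bv)$.

\begin{intro}
Let $\cA\subset\wF_{2n}$ be a Lie subgroupoid with connected base that is a locally closed subvariety and a union of $T$-leaves. Then $\cA=\cF_P(Z)$ for a unique pair $(P,Z)$, and $\cA$ is integrated by an explicit algebraic symplectic double groupoid $\cG_P(Z)$. Moreover, each Poisson variety $\cF_P(Z,Z')$ is integrated by an explicit algebraic symplectic groupoid $\cG_P(Z,Z')$.
\end{intro}

See Theorems \ref{thm:class} and \ref{thm:int}. Here ``algebraic'' refers to smooth separated algebraic spaces, so the underlying complex manifolds are Hausdorff. We show that they are varieties for a class of bases that includes $F_n$, all the cells and all Bott--Samelson varieties. We do not know whether they are varieties for every $Z$.

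These double groupoids are no longer all Morita equivalent. If $\cO^\bu$ is the open cell of $Z$, let $\delta(Z)=u_1*\dots*u_n$ be the Demazure product of $\bu$. Let $\delta_P(Z)$ be the shortest element of the coset $W_P\delta(Z)$, where $W_P$ is the Weyl group of $P$.

\begin{intro}
The bimodule $\cG_P(Z,Z')$ is a horizontal symplectic Morita equivalence between $\cG_P(Z)$ and $\cG_P(Z')$ if and only if $\delta_P(Z)=\delta_P(Z')$. Any horizontal Morita equivalence between them forces the intervals below $\delta_P(Z)$ and $\delta_P(Z')$ in the Bruhat order of $W_P\backslash W$ to be isomorphic.
\end{intro}

Theorem \ref{thm:mor} also shows that $\delta_P$ is a complete invariant for the equivalences that preserve a natural principal bundle. For $P=G$ the invariant is trivial, which accounts for the equivalences of \cite{A1}. For $P=B_-$, each $\Gamma^{\bu,\bu}$ is matched with the ordinary double Bruhat cell $G^{w,w}$, where $w=u_1*\dots*u_n$. In the other direction the cells cannot be told apart (Theorems \ref{thm:cells} and \ref{thm:vert}).

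\begin{intro}
Every $\Gamma^{\bu,\bv}$ is integrated by an affine symplectic groupoid, cut out of $\Gamma^{\bu,\bv}\times T^2\times\Gamma^{\bu,\bv}$ by two $T$-valued equations. For $\bu=\bv$ it is a symplectic double groupoid, vertically Morita equivalent to that of $T$.
\end{intro}

One statement of \cite{A1} needs a correction. Theorem 4.7 there asserts that $\Gamma_{2n}$ is integrated by a symplectic double \emph{subgroupoid} of $\cG_{2n}$. We show in Proposition \ref{pro:nosub} that no such subgroupoid exists. The integrability of $\Gamma_{2n}$ and the Morita equivalence of its integrations do hold: they are the case $P=B_-$, $Z=F_n$ of our theorems.

Our method is to restrict to the subgroupoid and divide by the null foliation. This strategy for Poisson submanifolds goes back to \cite{CF}, and it is outlined for the present setting in \cite[\S4]{A1}. What makes it work globally is that the conormal directions exponentiate to closed unipotent groups. We take the action groupoid of \S\ref{sub:aux} from \cite[Appendix A]{A1}. Its 2-form is built with the calculus of \cite{AMM,Sev}, and we use it in a fibred product of shifted lagrangian structures, as in \cite{A3} and the references given there. Double groupoids of commuting squares also appear in \cite{LW} and in \cite{A2}, where Lie bialgebroids with transverse anchors are integrated by transcendental methods. Our proofs do not depend on the results of \cite{A1,A2,A3}.

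\section{Preliminaries}
An \emph{algebraic manifold} is a smooth separated algebraic space of finite type over $\mathbb C$. It is a \emph{variety} if it is a scheme. Maps, forms and Lie groupoids are algebraic, and submersions are smooth morphisms.

\subsection{Symplectic double groupoids and Morita equivalences}\label{sub:prel}
For a Lie groupoid over $M$, the product $gh$ is defined when $\sss(g)=\ttt(h)$. The Lie algebroid is $A=\ker d\sss|_M$, with anchor $\mathtt a=d\ttt$. A 2-form $\omega$ on the groupoid defines
\[ \sigma:A\to T^*M,\qquad \sigma(\xi)=(i_\xi\omega)|_{TM}. \]
If $\omega$ is multiplicative, then inversion changes its sign, and right-invariant vector fields satisfy
\begin{equation}\label{eq:IM} i_{\xi^r}\omega=\ttt^*\sigma(\xi), \end{equation}
see \cite[\S3]{BCWZ}. If moreover $\sigma$ is bijective, then $\omega$ is nondegenerate. Indeed, a null vector is killed by $d\ttt$ and, after inversion, by $d\sss$. So it has the form $\xi^r$, and \eqref{eq:IM} gives $\xi=0$. A symplectic groupoid \emph{integrates} the Poisson structure $\pi$ determined by $\pi^\sharp\circ\sigma=\mathtt a$.

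A \emph{double Lie groupoid} $\cG$ has compatible vertical and horizontal Lie groupoid structures $\cG\rra\cA$ and $\cG\rra\cA^*$ over side groupoids $\cA,\cA^*\rra M$. We require $(\sss^V,\sss^H):\cG\to\cA\times_M\cA^*$ to be a submersion. It is \emph{symplectic} if it has a symplectic form that is multiplicative for both structures. The sides are then Poisson groupoids in duality \cite{Mac}, and we say that $\cG$ integrates $\cA$.

A \emph{horizontal Morita equivalence} between symplectic double groupoids $\cG$ and $\cG'$ \cite{AGJ} is a symplectic groupoid $\cZ\rra\cZ_0$ with two properties.
\begin{itemize}
\item It is a symplectic Morita bimodule \cite{Xu} between the horizontal groupoids. That is, they act on it along surjective submersions $p,q$, by commuting principal actions with lagrangian graphs.
\item The maps $p,q$ and the actions are morphisms for the vertical structures.
\end{itemize}
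The vertical unit and source maps exhibit $\cZ_0$ as a retract of this bimodule. Hence $\cZ_0$ is a Morita equivalence between the side groupoids $\cA$ and $\cA'$. \emph{Vertical} Morita equivalences are defined by exchanging the two directions.

\subsection{Poisson groupoids over products of flag varieties}
Fix a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g$. Let $N\subset B$ be the unipotent radical, and write $b\mapsto b^\circ$ for the projections of $B$ and $B_-$ onto $T$ and for their differentials. Each $v\in\mathfrak g$ is uniquely $v^+-v^-$ with $v^+\in\mathfrak b$, $v^-\in\mathfrak b_-$ and $(v^+)^\circ=-(v^-)^\circ$. We have $v^-=0$ exactly when $v\in\mathfrak n$.

Let $\theta^l,\theta^r$ be the Maurer--Cartan forms. We identify $\kappa\in\mathfrak g$ with the covector $\langle\kappa,\theta^r\rangle$ at $g\in G$, and put $\check\kappa=\Ad_g^{-1}\kappa$. The standard Poisson structure is $\pi_G=\Lambda^r-\Lambda^l$, where $\Lambda^\sharp v=\frac12(v^++v^-)$. Equivalently,
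\begin{equation}\label{eq:piG} \pi_G^\sharp(\kappa)=\kappa^+g-g\check\kappa^+. \end{equation}

The group $B^n$ acts on $\bg=(g_1,\dots,g_n)\in G^n$ by
\[ c\cdot\bg=(g_1c_1^{-1},c_1g_2c_2^{-1},\dots,c_{n-1}g_nc_n^{-1}). \]
The quotient $G^n\to F_n$ is a Zariski locally trivial principal bundle. Put $\hat\mu(\bg)=g_1\cdots g_n$, so that $\mu[\bg]=\hat\mu(\bg)B$. Left multiplication on $g_1$ gives an action of $G$ on $F_n$ for which $\mu$ is equivariant. The cell $\cO^\bu$ is the image of $\prod_iBu_iB$. It is a $B$-stable affine space.

Let $H=\{(c,c')\in B^n\times B^m\ |\ c_n=c'_m\}$ and $\ell(\bg,\bg')=\hat\mu(\bg)\hat\mu(\bg')^{-1}$. The map
\[ \varpi:G^n\times G^m\to\wF_{n+m}:=\cF_G(F_n,F_m),\qquad \varpi(\bg,\bg')=([\bg],\ell(\bg,\bg'),[\bg']), \]
is a principal $H$-bundle. The Poisson structure $\pi$ of $\wF_{n+m}$ is the projection of $\pi_G^n\oplus(-\pi_G^m)$. Sending $\varpi(\bg,\bg')$ to $[g_1,\dots,g_n,g_m'^{-1},\dots,g_1'^{-1}]$ identifies it with the Poisson variety $G\times_B\dots\times_BG$ of \cite{LM1,LMY}. We regard $(z,g,z')$ as an arrow from $z'$ to $z$, with product $(z,g,z')(z',h,z'')=(z,gh,z'')$.

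By \cite[Thm.~1.3]{LM1}, the $T$-leaves of $\wF_{n+m}$ are the sets
\begin{equation}\label{eq:leaves} \{(z,g,z')\ |\ z\in\cO^\bu,\ z'\in\cO^\bv,\ g\in B_-xB_-\},\qquad \bu\in W^n,\ \bv\in W^m,\ x\in W. \end{equation}

\section{The subgroupoids formed by $T$-leaves}
Let $P\supset B_-$ be a parabolic subgroup with unipotent radical $U$ and Levi subgroup $L\supset T$. We write $\bar g\in L\cong P/U$ for the class of $g\in P$, and put $d=\dim B-\dim U$. For cellular $Z\subset F_n$ and $Z'\subset F_m$, let $Y\subset G^n$ and $Y'\subset G^m$ be their preimages. These are smooth, and stable under left and right multiplication by $B$ in each factor. Put
\[ M=\varpi^{-1}\cF_P(Z,Z')=\{(\bg,\bg')\in Y\times Y'\ |\ \ell(\bg,\bg')\in P\}. \]

\begin{lem}\label{lem:smooth}
The variety $M$ is smooth, and its conormal bundle in $G^n\times G^m$ is
\[ N^*Y\oplus N^*Y'\oplus\{\langle\mathsf u,\ell^*\theta^r\rangle\ |\ \mathsf u\in\mathfrak u\}. \]
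The projections of $\cF_P(Z,Z')$ to $Z'$ and to $Z$ are submersions, of relative dimensions $\dim Z+d$ and $\dim Z'+d$.
\end{lem}
\begin{proof}
Multiplying $g_1$ on the left by an element of $B$ preserves $Y$ and multiplies $\ell$ in the same way. Since $\mathfrak b+\mathfrak p=\mathfrak g$, the map $\ell(\cdot,\bg'):Y\to G$ is transverse to $P$ for every $\bg'$. The same holds with the factors exchanged. The claims follow, because $\mathfrak p^\perp=\mathfrak u$.
\end{proof}

Let ${}^PW$ be the set of shortest representatives of $W_P\backslash W$, with the Bruhat order. The $P$-orbits in $G/B$ are the sets $PxB/B$ with $x\in{}^PW$. The closure of $PxB$ contains $Px'B$ exactly when $x\le x'$.

\begin{lem}\label{lem:orbits}
Let $\cO$ be the open cell of $Z$. Then $B_-\mu(Z)=B_-\mu(\cO)$ is open in $G/B$, and $P\mu(Z)$ is the union of the orbits indexed by
\[ I_P(Z)=\{x\in{}^PW\ |\ x\le\delta_P(Z)\}. \]
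The orbit space of the groupoid $\cF_P(Z)$ is homeomorphic to the open subset $I_P(Z)$ of $P\backslash G/B$.
\end{lem}
\begin{proof}
Put $\delta=\delta(Z)$. By the definition of the Demazure product,
\[ B\delta B/B\subset\mu(\cO)\subset\mu(Z)\subset\overline{B\delta B}/B. \]
Recall that $B_-xB$ meets $BwB$ exactly when $x\le w$. So both sets in the first claim equal $\bigcup_{x\le\delta}B_-xB/B$, which is open. For $x\in{}^PW$, the coset $W_Px$ has an element below $\delta$ if and only if $x\le\delta_P(Z)$. This describes $P\mu(Z)$.

The orbits of $\cF_P(Z)$ are the preimages in $Z$ of the $P$-orbits. The map $P\times Z\to G/B$, $(g,z)\mapsto g\mu(z)$, is a submersion, because $Z$ is $B$-stable and $\mathfrak p+\mathfrak b=\mathfrak g$. So $Z\to P\backslash G/B$ is continuous and open.
\end{proof}

\begin{thm}\label{thm:class}
The groupoids $\cF_P(Z)$ are exactly the Lie subgroupoids of $\wF_{2n}$ with connected base that are locally closed subvarieties and unions of $T$-leaves. The pair $(P,Z)$ is determined by the subgroupoid.
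\end{thm}
\begin{proof}
Each $\cF_P(Z)$ has these properties by Lemma \ref{lem:smooth} and \eqref{eq:leaves}. Conversely, let $\cA\rra Z$ have them. The units over a cell lie in a single $T$-leaf, so $Z$ is cellular. Let $\cO$ be its open cell.

\emph{Step 1: the restriction to $\cO$.} By \eqref{eq:leaves}, $\cA|_\cO$ is defined by a condition $g\in X=\bigcup_{x\in S}B_-xB_-$, for some subset $S\subset W$ containing $e$. For $b\in B$ and $z\in\cO$, the arrow $(bz,b,z)$ belongs to $\cA$ exactly when $b\in X$. Hence $B\cap X$ is a subgroup of $B$. Being constructible, it is closed.

The map $B\to G/B_-$ is a submersion, and its image meets every $B_-$-orbit. So $B\cap B_-xB_-$ is nonempty, with closure $B\cap\overline{B_-xB_-}$. It follows that $S$ is closed downwards in the Bruhat order. Let $P\supset B_-$ be the parabolic subgroup corresponding to the simple reflections in $S$. Then $S\subset W_P$. The group $B\cap X$ contains $T$ and the simple root subgroups of $L$, and these generate $B\cap P$. Therefore $S=W_P$ and $\cA|_\cO=\cF_P(\cO)$. This also shows that $P$ is unique.

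\emph{Step 2: the remaining arrows.} Source and target maps are open, so $\cF_P(\cO)$ is dense in both $\cA$ and $\cF_P(Z)$. The latter is closed in $\wF_{2n}|_Z$ and the former is locally closed. Hence $\cA$ is an open subset of $\cF_P(Z)$.

By Lemma \ref{lem:smooth}, the source fibre of $\cF_P(Z)$ at a point $z$ has pure dimension $\dim Z+d$. Its part with target in a cell $\cO'$ has dimension at most $\dim\cO'+d$. Since $\cA$ is open and contains $1_z$, it contains an arrow from $z$ to a point of $\cO$. Thus every arrow of $\cF_P(Z)$ can be multiplied on both sides by arrows of $\cA$ so that it lands in $\cF_P(\cO)\subset\cA$. So it belongs to $\cA$.
\end{proof}

\section{Integration by reduction}
\subsection{An auxiliary groupoid}\label{sub:aux}
Consider the connected solvable group
\[ K_n=\{(y;a_1,b_1,\dots,a_n,b_n)\in B_-\times B^{2n}\ |\ y^\circ a_1^\circ=1,\ b_i^\circ=a_{i+1}^\circ\text{ for }i<n\}. \]
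It acts on $G^n$ by $g_i\mapsto\tilde g_i=a_ig_ib_i^{-1}$ and preserves $Y$. The gauge group $B^n$ is the subgroup of the elements $(1;1,c_1,c_1,c_2,\dots,c_{n-1},c_n)$.

For an arrow $\zeta:\bg\to\tilde\bg$ of the action groupoid $K_n\ltimes G^n$, define $y_0=y$ and $y_i=\tilde g_i^{-1}y_{i-1}g_i\in G$. Then
\[ \phi:K_n\ltimes G^n\to T\times G,\qquad \phi(\zeta)=(b_n^\circ,y_n)=(b_n^\circ,\hat\mu(\tilde\bg)^{-1}y\hat\mu(\bg)), \]
is a groupoid morphism. For $G$-valued maps, put
\[ \Omega(a,b)=\tfrac12\langle a^*\theta^l,b^*\theta^r\rangle,\qquad S(a,g,\tilde g,b)=\Omega(a,g)-\Omega(\tilde g,b). \]
We equip $K_n\ltimes G^n$ with the 2-form
\begin{equation}\label{eq:beta} \beta=\sum_{i=1}^n\big(S(a_i,g_i,\tilde g_i,b_i)-S(y_{i-1},g_i,\tilde g_i,y_i)\big). \end{equation}
Let $\lambda:\mathfrak k_n\to T^*_\bg G^n$ be the map $\xi\mapsto(i_\xi\beta)|_{TG^n}$. Elements of $\mathfrak k_n$ are written $(\mathsf y;\mathsf a_i,\mathsf b_i)$. Finally, let
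\[ \cE=\{(\zeta,\zeta')\in(K_n\ltimes G^n)\times(K_m\ltimes G^m)\ |\ \phi(\zeta)=\phi(\zeta')\},\qquad \omega=\beta(\zeta)-\beta(\zeta'). \]
Write $\ell$ and $\tilde\ell$ for the values of $\ell$ at the source and the target of $(\zeta,\zeta')$. The equation defining $\cE$ then reads
\begin{equation}\label{eq:E} y\ell=\tilde\ell y',\qquad b_n^\circ=b_m'^{\,\circ}. \end{equation}
In particular, $\cE$ contains the action groupoid of $H$. The following statement is proved in Appendix \ref{app}.

\begin{prop}\label{pro:aux}\leavevmode
\begin{enumerate}
\item The map $(\sss,\phi):K_n\ltimes G^n\to G^n\times T\times G$ is a submersion. Hence $\cE$ is a Lie groupoid over $G^n\times G^m$.
\item The form $\omega$ is closed and multiplicative.
\item On the Lie algebroid $A$ of $\cE$, the map $\sigma(\xi,\xi')=(\lambda(\xi),-\lambda(\xi'))$ has kernel $\mathfrak h$ and image $\varpi^*T^*\wF_{n+m}$. It satisfies $d\varpi\circ\mathtt a=\pi^\sharp\circ\sigma$.
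\item If $\kappa_i,\check\kappa_i\in\mathfrak n$ for all $i$, then $\lambda(0;\kappa_i,\check\kappa_i)=\kappa$. If $\mathsf u\in\mathfrak u$, then $\lambda(\mathsf u;0,0)=-\langle\mathsf u,\hat\mu^*\theta^r\rangle$.
\end{enumerate}
\end{prop}

\subsection{The dual groupoid}
A covector $\kappa\in N_\bg^*Y$ annihilates left and right translations by $B$ in each factor. So all $\kappa_i$ and $\check\kappa_i$ lie in $\mathfrak n$, and we may define
\[ \cN_\bg=\{(u;\exp\kappa_i,\exp\check\kappa_i)\ |\ u\in U,\ \kappa\in N_\bg^*Y\}\subset K_n. \]
These elements fix $\bg$. An element $k\in K_n$ preserves $Y$ and acts on covectors by $\kappa_i\mapsto\Ad_{a_i}\kappa_i$ and $\check\kappa_i\mapsto\Ad_{b_i}\check\kappa_i$. Hence $k\cN_\bg k^{-1}=\cN_{k\bg}$.

In particular, $N^*_\bg Y$ is embedded as an ideal in the Lie algebra of the stabilizer of $\bg$, and this ideal lies in $\mathfrak n^{2n}$. The exponential map of $\mathfrak n^{2n}$ is an isomorphism of varieties. Therefore $\cN\cong U\times N^*Y$ is a closed, smooth, normal bundle of connected unipotent groups in $K_n\ltimes Y$.

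\begin{defi}
The groupoid $\cF_P^*(Z)\rra Z$ is the quotient of $K_n\ltimes Y$ by $\cN$ and by left and right multiplication by $B^n\ltimes Y$. We say that $Z$ has \emph{parabolic type} if $Y=\prod_iQ_iu_iQ_i'$ for some $u_i\in W$ and parabolic subgroups $Q_i,Q_i'\supset B$.
\end{defi}
The variety $F_n$, the cells $\cO^\bu$ and the Bott--Samelson varieties have parabolic type.

\begin{prop}\label{pro:dual}
The quotient $\cF_P^*(Z)$ is a Lie groupoid of dimension $2\dim Z+d$, and the quotient map is a submersion. If $Z$ has parabolic type, then $\cF_P^*(Z)$ is a variety.
\end{prop}
\begin{proof}
The equivalence relation is the image of the map
\[ (\tilde c,c,\nu,\zeta)\mapsto(\tilde c\,\zeta\,\nu\,c^{-1},\zeta),\qquad c,\tilde c\in B^n,\quad \nu\in\cN_{\sss(\zeta)}. \]
This map is a closed embedding. Indeed, $Y\to Z$ is a principal bundle, so $c$ and $\tilde c$ are recovered from the sources and the targets. Then $\nu$ is recovered as well, and $\cN$ is closed. Both projections of the relation are submersions.

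By Artin's theorem \cite[Cor.~6.3]{Ar}, the quotient by a flat equivalence relation of finite presentation is an algebraic space. Here it is separated because the relation is closed. It is smooth, and the quotient map is a submersion, by descent. The structure maps descend because $\cN$ is normal. The dimension follows from $\dim\cN_\bg=\dim U+\operatorname{codim}Z$.

Suppose that $Z$ has parabolic type. The group $R=\prod_i(Q_i\times Q_i')$ acts transitively on $Y$ and preserves its conormal bundle. So $\exp(N^*Y)$ is normal in $R\ltimes Y$. The group $R\times R$ acts transitively on the algebraic space $X=(R\ltimes Y)/\exp(N^*Y)$ by left and right multiplication. Thus $X$ is the quotient of $R\times R$ by a closed subgroup, and is a variety. So is the closed subspace $(K_n\ltimes Y)/\cN$ of $(B_-/U)\times X$. Zariski local sections of $Y\to Z$ identify the members of an open cover of $\cF_P^*(Z)$ with locally closed subspaces of $(K_n\ltimes Y)/\cN$.
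\end{proof}

An arrow $\zeta:z\to\tilde z$ of $\cF_P^*(Z)$ has two invariants, both compatible with products. The first is the class $y(\zeta)\in B_-/U\subset L$ of $y$. The second is the isomorphism of $T$-torsors
\[ \tau(\zeta):(G/N)_{\mu(z)}\to(G/N)_{\mu(\tilde z)},\qquad \hat\mu(\bg)N\mapsto\hat\mu(\tilde\bg)b_nN, \]
between fibres of $G/N\to G/B$. It does not depend on the representative: the gauge action replaces $\hat\mu(\bg)$, $\hat\mu(\tilde\bg)$ and $b_n$ by $\hat\mu(\bg)c_n^{-1}$, $\hat\mu(\tilde\bg)\tilde c_n^{-1}$ and $\tilde c_nb_nc_n^{-1}$.

For a cell the dual groupoid is very simple. Fix representatives $\dot u_i$ of the $u_i$, and put $u=u_1\cdots u_n$. Each $z\in\cO^\bu$ has a representative $\bg\in\prod_iN\dot u_iN$, unique up to the subgroup $N^n\subset B^n$. So $c(z)=\hat\mu(\bg)N\in G/N$ is well defined. Moving an element $s\in T$ through the factors gives
\begin{equation}\label{eq:c} c(s^{-1}z)=s^{-1}c(z)\,u^{-1}(s). \end{equation}

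\begin{lem}\label{lem:cell}
The map $(\ttt,y,\sss):\cF_P^*(\cO^\bu)\to\cO^\bu\times(B_-/U)\times\cO^\bu$ is an isomorphism. For $\zeta:z\to\tilde z$ we have
\[ \tau(\zeta)c(z)=c(\tilde z)\,u^{-1}(y(\zeta)^\circ)^{-1}. \]
\end{lem}
\begin{proof}
The subgroup $N^{2n}\subset K_n$ is transitive on $\prod_iN\dot u_iN$, so the groupoid is transitive. For an arrow between two points of this product we have $b_i^\circ=u_i^{-1}(a_i^\circ)$. Hence all torus parts are determined by $y^\circ$, and $b_n^\circ=u^{-1}(y^\circ)^{-1}$. This gives the formula for $\tau$.

In the stabilizer of $(\dot u_1,\dots,\dot u_n)$, the element $y\in B_-$ is arbitrary. The remaining freedom is $\prod_i(N\cap u_iNu_i^{-1})$. Its Lie algebra is the conormal space of $Y$, since $(\mathfrak b+\Ad_{\dot u_i}\mathfrak b)^\perp=\mathfrak n\cap\Ad_{\dot u_i}\mathfrak n$. So $y$ is bijective on isotropy groups. Our map is therefore a bijective morphism of smooth connected complex varieties, hence an isomorphism.
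\end{proof}

\subsection{The double groupoid}
Let $\cG_P(Z,Z')$ be the closed subspace of
\[ \cF_P(Z,Z')\times\cF_P^*(Z)\times\cF_P^*(Z')\times\cF_P(Z,Z') \]
formed by the \emph{commuting squares}. These are the quadruples $(\tilde\gamma,\zeta,\zeta',\gamma)$, with $\gamma=(z,g,z')$, $\tilde\gamma=(\tilde z,\tilde g,\tilde z')$, $\zeta:z\to\tilde z$ and $\zeta':z'\to\tilde z'$, such that
\begin{equation}\label{eq:square} y(\zeta)\,g\equiv\tilde g\,y(\zeta')\pmod U,\qquad \tau(\zeta)\circ g=\tilde g\circ\tau(\zeta'). \end{equation}
In the second equation, $g$ and $\tilde g$ act on $G/N$. Squares can be multiplied vertically and horizontally:
\begin{align*}
(\gamma_2,\zeta_1,\zeta_1',\gamma_1)\cdot^V(\gamma_1,\zeta_2,\zeta_2',\gamma_0)&=(\gamma_2,\zeta_1\zeta_2,\zeta_1'\zeta_2',\gamma_0),\\
(\tilde\gamma_1,\zeta,\zeta',\gamma_1)\cdot^H(\tilde\gamma_2,\zeta',\zeta'',\gamma_2)&=(\tilde\gamma_1\tilde\gamma_2,\zeta,\zeta'',\gamma_1\gamma_2).
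\end{align*}
The second product takes a square of $\cG_P(Z,Z')$ and one of $\cG_P(Z',Z'')$ to $\cG_P(Z,Z'')$. The interchange law holds, and inverting two opposite sides gives inverses for each product. Let $p$ and $q$ be the projections to $\zeta$ and $\zeta'$, and put $\cG_P(Z)=\cG_P(Z,Z)$.

\begin{thm}\label{thm:int}
Let $Z,Z',Z''$ be cellular.
\begin{enumerate}
\item The subvariety $\cF_P(Z,Z')\subset\wF_{n+m}$ is Poisson. The space $\cG_P(Z,Z')$ is an algebraic manifold, and $\omega$ descends to it. With the vertical product it is a symplectic groupoid integrating $\cF_P(Z,Z')$.
\item The maps $p,q$ are submersions, and the horizontal product has a lagrangian graph.
\item The space $\cG_P(Z)$ is a symplectic double groupoid with sides $\cF_P(Z)$ and $\cF_P^*(Z)$.
\end{enumerate}
If $Z$ and $Z'$ have parabolic type, then $\cG_P(Z,Z')$ is a variety.
\end{thm}
\begin{rema}
For $P=G$, $Z=F_n$ and $Z'=F_m$, the bundle $\cN$ is trivial. We then obtain the groupoids $\wF_{2n}^*$ and $\cG_{n+m}$ as they are described in \cite[Props.~A.3 and A.6]{A1}.
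\end{rema}
\begin{proof}[Proof of Theorem \ref{thm:int}]
Write $\cF=\cF_P(Z,Z')$ and $\cG=\cG_P(Z,Z')$. The last claim follows from Proposition \ref{pro:dual}.

\emph{Step 1: $\cG$ as a quotient.} Since $y,y'\in B_-\subset P$, equation \eqref{eq:E} shows that $M$ is invariant under $\cE$. So the restriction $\cE_M=\sss^{-1}(M)$ is a Lie groupoid. Passing to classes defines a groupoid morphism $\Theta:\cE_M\to\cG$ over $\varpi$.

To lift a square, first lift $\gamma$ and $\tilde\gamma$ to $M$. The choices form a torsor under $H\times H$. Then lift $\zeta$ and $\zeta'$ with the sources and targets just chosen. These choices form a torsor under $\cN\times\cN'$, where $\cN'$ is the bundle attached to $Z'$. So the space $\cE'$ of all lifts is smooth and surjective over $\cG$.

For a lift, the equations \eqref{eq:square} become $y\ell\equiv\tilde\ell y'\pmod U$ and $b_n^\circ=b_m'^{\,\circ}$. Multiplying $y$ by an element of $U$ changes neither the target nor the class of $\zeta$. Comparing with \eqref{eq:E}, we get an isomorphism $\cE'\cong U\times\cE_M$ over $\cG$. Hence $\cG$ is smooth and $\Theta$ is a surjective submersion. It follows that $\cG\rra\cF$ is a Lie groupoid.

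The fibres of $\Theta$ are the orbits of left and right multiplication by $H$, together with multiplication by
\[ \cN_M=(\cN\times\cN')\cap\cE_M=\{(\nu,\nu')\ |\ u=\ell u'\ell^{-1}\}. \]
Here $u,u'$ are the components of $\nu,\nu'$ in $U$. In particular the fibres are connected. If $\mathfrak n_M$ is the Lie algebra bundle of $\cN_M$, then the pullback of $\operatorname{Lie}(\cG)$ to $M$ is $A|_M/(\mathfrak h\oplus\mathfrak n_M)$.

\emph{Step 2: the symplectic form.} We have $\ell^*\theta^r=\hat\mu(\bg)^*\theta^r-\Ad_\ell\hat\mu(\bg')^*\theta^r$. By Proposition \ref{pro:aux}(4), $\sigma$ sends the element of $\mathfrak n_M$ given by $\mathsf u=\Ad_\ell\mathsf u'$, $\kappa\in N^*Y$ and $\kappa'\in N^*Y'$ to
\[ (\kappa,-\kappa')-\langle\mathsf u,\ell^*\theta^r\rangle. \]
By Lemma \ref{lem:smooth}, $\sigma$ therefore maps $\mathfrak n_M$ isomorphically onto $N^*M$. The anchor vanishes on $\mathfrak n_M$. So Proposition \ref{pro:aux}(3) shows that $\pi^\sharp$ vanishes on $N^*\cF$, which means that $\cF$ is a Poisson subvariety. It also shows that the sequence
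\begin{equation}\label{eq:exact} 0\to\mathfrak h\oplus\mathfrak n_M\to A|_M\xrightarrow{\ \sigma\ }\varpi^*T^*\cF\to0 \end{equation}
is exact.

The kernel of $d\Theta$ is spanned by the right-invariant vector fields of $\mathfrak h\oplus\mathfrak n_M$ and their images under inversion. By \eqref{eq:IM} and \eqref{eq:exact}, these are null for $\omega|_{\cE_M}$. This form is closed and the fibres of $\Theta$ are connected, so it descends to a closed 2-form on $\cG$. The descended form is algebraic, as one sees using \'etale local sections of $\Theta$.

We use the following consequence of generic smoothness: a form on an algebraic manifold vanishes if its pullback by a surjective morphism from an algebraic manifold does. After adjusting by $H$, every vertically composable pair lifts to a composable pair in $\cE_M$. So the descended form is multiplicative. By \eqref{eq:exact}, its map $\sigma$ is bijective, and it satisfies $\pi^\sharp\circ\sigma=\mathtt a$. By \S\ref{sub:prel}, this proves (1).

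\emph{Step 3: the horizontal product.} The map
\[ \cE_M\to M\times_{Y'}(K_m\ltimes Y'),\qquad(\zeta,\zeta')\mapsto(\sss(\zeta,\zeta'),\zeta'), \]
is a base change of $(\sss,\phi)$, so it is a submersion. Hence so is $(\sss^V,q):\cG\to\cF\times_{Z'}\cF_P^*(Z')$. By Lemma \ref{lem:smooth}, $q$ is a submersion, and by symmetry so is $p$.

Take two horizontally composable squares, and lift them to $(\zeta,\zeta')$ and $(\zeta_1',\zeta'')$. The arrows $\zeta'$ and $\zeta_1'$ differ by $B^m\times B^m$ and $\cN'$. For the second square, the groups of Step 1 project onto $B^m\times B^m$ and onto the fibres of $\cN'$. So we can arrange that $\zeta'_1=\zeta'$. Then $(\zeta,\zeta'')$ lifts the product, and
\[ \beta(\zeta)-\beta(\zeta'')=\big(\beta(\zeta)-\beta(\zeta')\big)+\big(\beta(\zeta')-\beta(\zeta'')\big). \]
The triples $(\zeta,\zeta',\zeta'')$ form an algebraic manifold, so the graph of the horizontal product is isotropic. We have $\dim\cG=2(\dim Z+\dim Z'+d)$. By Proposition \ref{pro:dual}, the graph has dimension $2(\dim Z+\dim Z'+\dim Z'')+3d$, which is half the ambient dimension. This proves (2), and taking $Z=Z'=Z''$ gives (3).
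\end{proof}

\subsection{Subgroupoids do not suffice}
We now show that the quotient in Theorem \ref{thm:int} cannot be replaced by a subgroupoid, even for $\Gamma_{2n}$. We assume that $G$ is nontrivial.

\begin{prop}\label{pro:nosub}
Let $\cG$ be a symplectic double groupoid integrating $\wF_{2n}\rra F_n$. Then no double Lie subgroupoid $\cH\subset\cG$ with side $\Gamma_{2n}\rra F_n$ is a symplectic submanifold.
\end{prop}
\begin{proof}
Consider any symplectic double groupoid with side $\cA\rra F_n$. At the double unit over $z\in F_n$, put
\[ C_1=\ker d\sss^V\cap\ker d\sss^H,\qquad C_2=\ker d\sss^V\cap\ker d\ttt^H. \]
Both sides have half the total dimension and $(\sss^V,\sss^H)$ is a submersion, so $\dim C_1=\dim F_n$. Horizontal inversion gives the same for $C_2$.

The spaces $\ker d\sss^H$ and $\ker d\ttt^H$ are symplectically orthogonal, and the second contains $\ker d\ttt\subset T_{1_z}\cA$. So the isomorphism $\sigma$ of the vertical groupoid maps $C_1$ into $\ttt^*T_z^*F_n$, and by dimension onto it. Likewise $\sigma(C_2)=\sss^*T_z^*F_n$.

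Suppose that $\cH$ is symplectic. Its spaces $C_1,C_2$ are contained in those of $\cG$ and have the same dimension, so they coincide with them. Hence, for each $\alpha\in T_z^*F_n$, the vector $\xi=\sigma_\cG^{-1}(\ttt^*\alpha-\sss^*\alpha)$ is tangent to $\cH$. Moreover, $\sigma_\cH(\xi)$ is the restriction of $\ttt^*\alpha-\sss^*\alpha$ to $T_{1_z}\Gamma_{2n}$.

Choose $z$ with $\mu(z)$ outside the open $B_-$-orbit, and choose $\alpha\ne0$ conormal to the $\Gamma_{2n}$-orbit of $z$. Then $\sigma_\cH(\xi)=0$. But $\xi\neq0$, because the anchor of $\wF_{2n}$ is surjective. This contradicts the nondegeneracy of the form on $\cH$.
\end{proof}

\begin{rema}
The subgroupoid of \cite[Thm.~4.7]{A1} is defined by requiring $y,y'\in T$. So the first equation of \eqref{eq:square} is imposed in $B_-$ rather than modulo its unipotent radical, and the resulting space is too small. This does not affect the results of \cite{A1} about $\cG_{2n}$ itself.
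\end{rema}

\section{Morita equivalences and Demazure products}
Each cellular $Z$ carries the principal $L\times T$-bundle $\mathcal P_Z=L\times\mu^*(G/N)$. An element $(z,g,z')\in\cF_P(Z,Z')$ maps the fibre of $\mathcal P_{Z'}$ over $z'$ to the fibre of $\mathcal P_Z$ over $z$, by $(l,a)\mapsto(\bar gl,ga)$. In particular, $\mathcal P_Z$ is equivariant under $\cF_P(Z)$. We call a horizontal Morita equivalence between $\cG_P(Z)$ and $\cG_P(Z')$ \emph{framed} if the induced equivalence between $\cF_P(Z)$ and $\cF_P(Z')$ identifies these equivariant principal bundles.

\begin{thm}\label{thm:mor}
The following conditions are equivalent.
\begin{enumerate}
\item The bimodule $\cG_P(Z,Z')$ is a horizontal Morita equivalence between $\cG_P(Z)$ and $\cG_P(Z')$.
\item There is a framed horizontal Morita equivalence between them.
\item $\delta_P(Z)=\delta_P(Z')$.
\end{enumerate}
Moreover, if $\cG_P(Z)$ and $\cG_{P'}(Z')$ are horizontally Morita equivalent through any bimodule, then the posets $I_P(Z)$ and $I_{P'}(Z')$ are isomorphic.
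\end{thm}
\begin{proof}
A Morita equivalence of the side groupoids induces a homeomorphism of their orbit spaces. So the last claim follows from Lemma \ref{lem:orbits}. The formula above for the action of $\cF_P(Z,Z')$ shows that (1) implies (2).

\emph{Step 1: (2) implies (3).} The isotropy group of $\cF_P(Z)$ at $z$ acts on a fibre of $\mathcal P_Z$. This determines a subgroup of $L\times T$ up to conjugacy, and a framed equivalence preserves the set of these conjugacy classes.

Suppose that $\mu(z)\in PxB/B$ with $x\in{}^PW$. The isotropy group is conjugate in $P$ to $P\cap xBx^{-1}$, and $L\cap xBx^{-1}=L\cap B$. So the subgroup is conjugate to
\[ \{(b,x^{-1}(b^\circ))\ |\ b\in L\cap B\}. \]
If $(l,t)$ conjugates one such subgroup to another, then $l$ normalizes the Borel subgroup $L\cap B$ of $L$. So $l\in L\cap B$, and conjugation by $l$ does not change $b^\circ$. Thus the conjugacy class determines $x$. We conclude that $I_P(Z)=I_P(Z')$, which is (3).

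\emph{Step 2: (3) implies (1), up to surjectivity.} By Theorem \ref{thm:int}, the horizontal products define commuting actions on $\cG_P(Z,Z')$ along the submersions $p,q$. The actions have lagrangian graphs and respect the vertical products. Suppose that two squares have the same image under $q$. The product of one with the horizontal inverse of the other is then the unique element of $\cG_P(Z)$ relating them. The same applies to $p$. It remains to show that $p$ and $q$ are surjective, and by symmetry we need only treat $p$.

\emph{Step 3: the first equation of \eqref{eq:square}.} Let $\zeta:z\to\tilde z$ be an arrow of $\cF_P^*(Z)$, and let $y\in B_-$ represent $y(\zeta)$. Let $\cO^\bv$ be the open cell of $Z'$, and put $v=v_1\cdots v_m$. By Lemma \ref{lem:orbits} and (3), the set $\mathcal U=B_-\mu(\cO^\bv)$ is open and $P\,\mathcal U\supset\mu(Z)$. So each of the conditions
\[ g_0^{-1}\mu(z)\in\mathcal U,\qquad g_0^{-1}y^{-1}\mu(\tilde z)\in\mathcal U \]
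defines a nonempty open set of elements $g_0\in P$. As $P$ is irreducible, some $g_0$ satisfies both. There are then $b,\tilde b\in B_-$ and $z',\tilde z'\in\cO^\bv$ such that
\[ \mu(z)=g\mu(z'),\qquad\mu(\tilde z)=\tilde g\mu(\tilde z'),\qquad\text{where }g=g_0b,\quad\tilde g=yg_0\tilde b. \]
The element $y'=\tilde g^{-1}yg=\tilde b^{-1}b$ lies in $B_-$.

For $s\in T$, put $\gamma_s=(z,gs,s^{-1}z')$ and $\tilde\gamma=(\tilde z,\tilde g,\tilde z')$. The groupoid $\cF_P^*(\cO^\bv)$ is open in $\cF_P^*(Z')$. By Lemma \ref{lem:cell}, it has an arrow $\zeta_s':s^{-1}z'\to\tilde z'$ with $y(\zeta_s')$ equal to the class of $y's$. For every $s$, the quadruple $(\tilde\gamma,\zeta,\zeta_s',\gamma_s)$ satisfies the first equation of \eqref{eq:square}.

\emph{Step 4: the second equation.} Evaluate it at $c(s^{-1}z')$. By \eqref{eq:c} and Lemma \ref{lem:cell}, it becomes
\[ \tau(\zeta)\big(g\,c(z')\big)\,v^{-1}(s)=\tilde g\,c(\tilde z')\,v^{-1}(y'^{\circ}s)^{-1}. \]
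The points $\tau(\zeta)(g\,c(z'))$ and $\tilde g\,c(\tilde z')$ lie in the same $T$-torsor and do not depend on $s$. So the equation only prescribes the value of $s^2$. Squaring is surjective on $T$, so there is a solution. Hence $\zeta$ lies in the image of $p$.
\end{proof}

\begin{coro}\leavevmode
\begin{enumerate}
\item For fixed $P$, the double groupoids $\cG_P(Z)$ fall into exactly $|W_P\backslash W|$ framed Morita classes. These are represented by the Schubert cells $BxB/B\subset F_1$ with $x\in{}^PW$.
\item All the $\cG_G(Z)$ are horizontally Morita equivalent. In particular, $\cG_{2n}$ is equivalent to an integration of the Poisson-Lie group $B=\cF_G(\cO^e)$.
\item The double groupoid $\cG_P(Z)$ is horizontally Morita equivalent to $\cG_P(F_m)$, through any bimodule, if and only if $W_P\delta(Z)$ contains the longest element of $W$.
\end{enumerate}
\end{coro}
\begin{proof}
The first two claims are immediate from Theorem \ref{thm:mor}. For the third, note that $I_P(F_m)={}^PW$ is not isomorphic to a proper subset of itself.
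\end{proof}

\begin{rema}
The word ``framed'' cannot be dropped from condition (2) of Theorem \ref{thm:mor}. For instance, the diagram automorphism of $SL_3$ identifies the double groupoids of the two one-dimensional Schubert cells for $P=B_-$. We do not give a complete classification of the unframed equivalences.
\end{rema}

\section{Symplectic groupoids over generalized double Bruhat cells}
In this section $P=B_-$, and we write $\cG^{\bu,\bv}=\cG_{B_-}(\cO^\bu,\cO^\bv)$. As before, $u$ and $v$ are the ordinary products of the entries of $\bu$ and $\bv$. For $\gamma=(z,g,z')\in\Gamma^{\bu,\bv}$, define $f(\gamma),h(\gamma)\in T$ by
\[ f(\gamma)=g^\circ,\qquad g\,c(z')=c(z)\,h(\gamma). \]

\begin{thm}\label{thm:cells}
For all $\bu\in W^n$ and $\bv\in W^m$, the cell $\Gamma^{\bu,\bv}$ is integrated by the smooth affine symplectic groupoid $\cG^{\bu,\bv}$. It consists of the points $(\tilde\gamma,y,y',\gamma)\in\Gamma^{\bu,\bv}\times T^2\times\Gamma^{\bu,\bv}$ such that
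\[ y\,f(\gamma)=y'f(\tilde\gamma),\qquad v^{-1}(y')\,h(\gamma)=u^{-1}(y)\,h(\tilde\gamma). \]
For $\bu=\bv$ it is a symplectic double groupoid, and the dual of $\Gamma^{\bu,\bu}$ is $\cO^\bu\times T\times\cO^\bu\rra\cO^\bu$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:int} and Lemma \ref{lem:cell}. The two equations are those of \eqref{eq:square}, the second being evaluated at $c(z')$. The cell $\Gamma^{\bu,\bv}$ is closed in the affine variety $\cO^\bu\times B_-\times\cO^\bv$, so $\cG^{\bu,\bv}$ is affine.
\end{proof}

For $\bu=\bv=(e)$, the cell is the torus $T$ with the zero Poisson structure. Its double groupoid is
\[ \cG^{e,e}=\{(\tilde s,y,y',s)\in T^4\ |\ ys=y'\tilde s,\ y's=y\tilde s\}. \]

\begin{thm}\label{thm:vert}
Every $\cG^{\bu,\bu}$ is vertically Morita equivalent to $\cG^{e,e}$.
\end{thm}
\begin{rema}
The map $\chi$ in the proof is a Casimir function of the kind used to describe symplectic leaves in \cite{KZ,LMY}.
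\end{rema}
\begin{proof}[Proof of Theorem \ref{thm:vert}]
Write $\Gamma=\Gamma^{\bu,\bu}$ and $\cG=\cG^{\bu,\bu}$, and put $\chi=f\cdot u(h):\Gamma\to T$. The equations of Theorem \ref{thm:cells} say that $\chi(\tilde\gamma)=\chi(\gamma)$ and $y=y'f(\tilde\gamma)f(\gamma)^{-1}$. So the vertical orbits are the fibres of $\chi$. By \eqref{eq:c}, replacing $(z,g,z')$ with $(sz,sg,z')$ multiplies $\chi$ by $s^2$. Hence $\chi$ is a submersion.

\emph{Step 1: a transversal subgroupoid.} Let $o=[\dot u_1,\dots,\dot u_n]\in\cO^\bu$. We embed $T$ in $\Gamma$ as the subgroupoid of the arrows $(o,s,o)$. On it, $f(s)=s$, $h(s)=u^{-1}(s)$ and $\chi(s)=s^2$. So $T$ meets every orbit, transversally and in isolated points. In particular, it is a Poisson transversal.

The preimage of a Poisson transversal under a Poisson map is a Poisson transversal \cite{FM}. In a symplectic manifold this means a symplectic submanifold. Hence $\cZ=(\sss^V)^{-1}(T)$ and $\cG|_T$ are symplectic. The maps $\ttt^V:\cZ\to\Gamma$ and $\sss^V:\cZ\to T$ are surjective submersions. Vertical multiplication defines commuting principal actions of $\cG$ and $\cG|_T$ on $\cZ$. Their graphs are isotropic by multiplicativity, and lagrangian by dimension. So $\cZ$ is a symplectic Morita bimodule between $\cG\rra\Gamma$ and $\cG|_T\rra T$.

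Since $T$ is a subgroupoid of $\Gamma$, both $\cZ$ and $\cG|_T$ are horizontal subgroupoids of $\cG$. The base of $\cZ$ is the source fibre $\cO^\bu\times T$ of the dual groupoid at $o$. The projection $\cZ\to\Gamma\times T$ to $(\tilde\gamma,y')$ is \'etale, so the horizontal source of $\cZ$ is a submersion. By the interchange law, the actions respect the horizontal products. Thus $\cZ$ is a vertical Morita equivalence between $\cG$ and $\cG|_T$.

\emph{Step 2: the restriction to $T$.} The values of $f$ and $h$ on $T$ show that $\cG|_T=\cG^{e,e}$ as double groupoids. To compare the forms, lift $(\tilde s,y,y',s)$ to $\cE$ with
\[ \bg=\tilde\bg=(\dot u_1,\dots,\dot u_n),\qquad\bg'=(s^{-1}\dot u_1,\dot u_2,\dots,\dot u_n),\qquad\tilde\bg'=(\tilde s^{-1}\dot u_1,\dot u_2,\dots,\dot u_n), \]
and with all components in $K_n$ taken in $T$. A term of \eqref{eq:beta} vanishes when $g_i$ and $\tilde g_i$ are constant. So only the term $i=1$ of $\beta(\zeta')$ remains. For any constant $w\in G$ we have
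\[ S(a,gw,\tilde gw,w^{-1}bw)=S(a,g,\tilde g,b). \]
Hence this term does not depend on $\dot u_1$, and the form is that of $\cG^{e,e}$.
\end{proof}

\appendix
\section{The multiplicative 2-form on $\cE$}\label{app}
Let $\eta=\frac1{12}\langle\theta^l,[\theta^l,\theta^l]\rangle$ be the Cartan 3-form. We use the standard identities \cite{AMM,Sev}
\[ d\Omega(a,b)=a^*\eta+b^*\eta-(ab)^*\eta,\qquad\Omega(a,b)+\Omega(ab,c)=\Omega(b,c)+\Omega(a,bc). \]
If $ag=\tilde gb$, the first gives
\begin{equation}\label{eq:dS} dS(a,g,\tilde g,b)=a^*\eta+g^*\eta-\tilde g^*\eta-b^*\eta. \end{equation}
Suppose that $ag'=g''b$ and $a'g=g'b'$. Applying the second identity to $(a,a',g)$, $(a,g',b')$ and $(g'',b,b')$ gives
\begin{equation}\label{eq:mS} S(aa',g,g'',bb')=S(a,g',g'',b)+S(a',g,g',b')-\Omega(a,a')+\Omega(b,b'). \end{equation}
If $a,a'$ both take values in $B$, or both in $B_-$, then $a^*\eta=0$ and $\Omega(a,a')=\Omega(a^\circ,a'^{\circ})$. For $T$-valued maps, $\Omega(s^{-1},s'^{-1})=\Omega(s,s')$.

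\begin{proof}[Proof of Proposition \ref{pro:aux}]
\emph{Step 1: closedness and multiplicativity.} Sum \eqref{eq:dS} over the terms of \eqref{eq:beta}. The contributions of $g_i,\tilde g_i$ cancel, those of $a_i,b_i,y_0$ vanish, and those of the $y_i$ telescope. We get $d\beta=y_n^*\eta$.

Now sum \eqref{eq:mS} for a composable pair of arrows, marking the data of the second arrow by primes. The corrections from $b_i$ and $a_{i+1}$ cancel, because $b_i^\circ=a_{i+1}^\circ$. Those from $a_1$ and $y_0$ cancel, because $a_1^\circ=(y^\circ)^{-1}$. Those from the other $y_i$ telescope. What remains is
\[ \mathtt m^*\beta-\operatorname{pr}_1^*\beta-\operatorname{pr}_2^*\beta=\Omega(b_n^\circ,b_n'^{\,\circ})-\Omega(y_n,y_n'). \]
Both this form and $d\beta$ are pulled back by $\phi$, from forms that do not depend on $n$. They therefore cancel in $\omega$, which proves (2).

\emph{Step 2: the map $\lambda$.} Let $\xi=(\mathsf y;\mathsf a_i,\mathsf b_i)\in\mathfrak k_n$, and let $\mathsf y_i$ be the derivative of $y_i$ along $\xi$ at $\bg$. Differentiating $y_{i-1}g_i=\tilde g_iy_i$ gives $\mathsf y_0=\mathsf y$ and
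\[ \kappa_i:=\mathsf a_i-\mathsf y_{i-1}=\Ad_{g_i}(\mathsf b_i-\mathsf y_i). \]
Along the units, the contraction of $S(a_i,g_i,\tilde g_i,b_i)$ with $\xi$ is $\frac12\langle\mathsf a_i,g_i^*\theta^r\rangle+\frac12\langle\mathsf b_i,g_i^*\theta^l\rangle$. The other term of \eqref{eq:beta} is computed in the same way. Hence
\[ \lambda(\xi)=(\kappa_1,\dots,\kappa_n),\qquad d\phi(\xi)=(\mathsf b_n^\circ,\mathsf b_n-\check\kappa_n). \]
For $\xi=(0;\kappa_i,\check\kappa_i)$, all the $\mathsf y_i$ vanish. For $\xi=(\mathsf u;0,0)$, we have $\mathsf y_i=\Ad^{-1}_{g_1\cdots g_i}\mathsf u$. This gives (4).

Let $C$ be the space of covectors $\kappa$ with $\kappa_{i+1}-\check\kappa_i\in\mathfrak n$ for $i<n$. It is the annihilator of the orbit of the first $n-1$ factors of the gauge group. Since $\kappa_{i+1}-\check\kappa_i=\mathsf a_{i+1}-\mathsf b_i$, the map $\lambda$ takes values in $C$. In fact,
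\[ \mathfrak k_n\to C\oplus\mathfrak b^n,\qquad\xi\mapsto(\lambda(\xi),\mathsf b_1,\dots,\mathsf b_n), \]
is an isomorphism. Its inverse is given by $\mathsf a_1=\kappa_1^+$, $\mathsf y=\kappa_1^-$ and $\mathsf a_{i+1}=\mathsf b_i+\kappa_{i+1}-\check\kappa_i$. In particular, $\ker\lambda$ is the gauge algebra $\mathfrak b^n$.

The elements $\mathsf b_n\in\mathfrak b$ and $\check\kappa_n\in\mathfrak g$ can be prescribed independently, so $d\phi:\mathfrak k_n\to\mathfrak t\oplus\mathfrak g$ is surjective. Since $\phi$ is a groupoid morphism, right translation shows that it is a submersion on each source fibre. This proves (1).

\emph{Step 3: the Poisson structure.} For $\kappa\in C$, let $\xi(\kappa)$ be the preimage under $\lambda$ with $\mathsf b_i=\check\kappa_i^+$ for all $i$. Then $\mathsf y_i=\check\kappa_i^-$. For $i<n$ this equals $\kappa_{i+1}^-$, so $\mathsf a_i=\kappa_i^+$ for all $i$. By \eqref{eq:piG}, the anchor of $\xi(\kappa)$ is $(\pi_G^n)^\sharp\kappa$. Moreover,
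\[ d\phi(\xi(\kappa))=\big((\check\kappa_n^+)^\circ,\check\kappa_n^-\big) \]
depends only on $\check\kappa_n$ modulo $\mathfrak n$.

The bundle $\varpi^*T^*\wF_{n+m}$ is the annihilator of the $H$-orbits. It consists of the pairs $(\kappa,-\kappa')$ such that $\kappa$ and $\kappa'$ lie in the respective spaces $C$ and $\check\kappa_n-\check\kappa'_m\in\mathfrak n$. If $(\xi,\xi')\in A$, then $\check\kappa_n-\check\kappa_m'=\mathsf b_n-\mathsf b_m'\in\mathfrak n$. So $\sigma$ takes values in this bundle, and its kernel is $\mathfrak h$.

Conversely, for any such pair, $(\xi(\kappa),\xi(\kappa'))$ lies in $A$ and is mapped to $(\kappa,-\kappa')$. Its anchor is $(\pi_G^n\oplus-\pi_G^m)^\sharp(\kappa,-\kappa')$. Thus $\sigma$ is onto, and $d\varpi\circ\mathtt a=\pi^\sharp\circ\sigma$ holds on these elements. Both sides vanish on $\mathfrak h$, so the identity holds on all of $A$. This proves (3).
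\end{proof}

\end{document}
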